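# Skip-free Markov processes on trees: scale, speed and killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible skip-free Markov processes on tree-like spaces, with arbitrary killing. Every such process is symmetric and is determined by a scale, a speed measure and a killing measure, and we identify exactly which triples occur. Neither local compactness nor quasi-left-continuity is assumed. On the line, this settles the case with killing left open by L. Li.

## 1. Introduction

### Previous results

Regular diffusions on an interval, with killing, are classified by a scale function, a speed measure and a killing measure [IM]. Stone [St] studied the processes built from such data on closed subsets of the line.

Li [Li] proved a converse for processes with jumps. He considers Hunt processes on a nearly closed set $E\subset[-\infty,\infty]$, that is, a set which becomes closed when its infimum and supremum are added. He assumes that the process jumps over no point of $E$ (SF), can reach every point from every point (SR), and has no killing inside $E$ (SK). He shows that:

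- these processes are quasidiffusions up to a change of scale, and are classified by scale and speed [Li, Theorem 4.1, Corollary 4.4];
- their Dirichlet forms are the regular, strictly irreducible, strongly local-like ones [Li, Theorem 5.3].

He leaves open the removal of (SK).

On trees, Kigami [Ki], Evans [Ev], Athreya–Eckhoff–Winter [AEW] and Athreya–Löhr–Winter [ALW] construct symmetric processes from a given metric and measure. In [ALW] this is done, without killing, on every Heine–Borel metric tree, and on compact trees the process is characterized by an occupation time formula. Converse results are known for diffusions on star graphs with finitely many edges [KPS, An]. Nearest-neighbour chains on trees are reversible by Kolmogorov's criterion. I know of no classification from path properties on general trees.

### What is new

1. Li's classification is extended to arbitrary killing (Corollary 3).
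2. The line is replaced by a tree (Theorem 1, Corollary 4). Branch points may be dense or of infinite degree, and the state space need not be locally compact. Symmetry is part of the conclusion. The class obtained is larger than that of [ALW] even without killing (Example 14).
3. Quasi-left-continuity and the existence of left limits are proved rather than assumed.
4. Li's analytic characterization is extended to quasi-regular forms on these spaces, with killing (Theorem 2).

Like Li, we assume throughout that every point can be reached from every point.

The proof uses a tree version of the classical product formula for one-dimensional Green functions [IM], followed by a Doob (ground state) transformation. The tightness argument in Lemma 12 follows an idea of Lyons and Röckner [LR]. Theorems 1 and 2 do not use the results of [Li].

## 2. Setting and results

### Tree spaces

Let $(D,d)$ be a compact real tree, and let $[x,y]$ be the arc from $x$ to $y$. The components of $D\setminus\{y\}$ are the *sides* of $y$. They are open and countable in number, and a side $V$ has closure $\overline V=V\cup\{y\}$. A *leaf* has one side. A *branch point* has at least three.

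A *tree space* is a Borel set $E\subset D$ with at least two points such that:

- **(E1)** $E$ contains all branch points of $D$;
- **(E2)** $E\cap[x,y]$ is closed for all $x,y\in E$;
- **(E3)** $T:=\bigcup_{x,y\in E}[x,y]$ is dense in $D$.

If $D$ is an arc, these are Li's nearly closed sets, up to homeomorphism.

By (E3), every side meets $E$, and $N:=D\setminus T$ consists of leaves. By (E1) and (E2), $T\setminus E$ is a countable disjoint union of arcs $(a,b)$ with $a,b\in E$. These *gaps* are open in $D$. If $\xi\in N$ and $x\in E$, then $E\cap[x,\xi)$ accumulates at $\xi$, since $\xi$ is not an endpoint of a gap. Hence $\overline E=E\cup N$.

Fix a root $o\in E$, and define $x\wedge z$ by $[o,x]\cap[o,z]=[o,x\wedge z]$. If $x\in E$ and $z\in\overline E$, then $x\wedge z\in E$.

Take a dense sequence $(x_i)$ in $E$. Let $E_0\subset E$ be a countable set containing $o$, all endpoints of gaps, and a dense subset of each $E\cap[x_i,x_j]$. Then $E_0\cap[p,q]$ is dense in $\overline E\cap[p,q]$ for all distinct $p,q\in\overline E$.

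Enumerate $E_0$ starting with $o$. Let $T_n$ be the subtree spanned by the first $n$ points, and let $\pi_n:D\to T_n$ be the nearest-point projection. For $z\in\overline E$, the points $\pi_nz$ lie in $E$ and increase to $z$ along $[o,z]$.

### Processes

A *process* is a Borel right process $X$ on $E$ with lifetime $\zeta$ and cemetery $\partial$. Functions vanish at $\partial$. We write $U_\alpha$ for the resolvent, $U=U_1$, and $\theta_t$ for the shifts. Put
$$\tau_B=\inf\{t\ge0:X_t\in B\},\qquad \tau_B^+=\inf\{t>0:X_t\in B\},\qquad h(x,y)=\mathbf E_xe^{-\tau_y}.$$

We call $X$:

- *irreducible* if $h(x,y)>0$ for all $x,y\in E$;
- *skip-free* if, almost surely from every starting point, $E\cap[X_s,X_t]\subset X([s,t])$ for all $0\le s<t<\zeta$;
- *standard* if it has left limits in $E$ and is quasi-left-continuous on $(0,\zeta)$.

### Scales and energy

A *length measure* is an atomless Borel measure $\lambda$ on $T$ that does not charge the set of leaves and gives each nondegenerate arc finite positive mass. Its *scale* is the metric $r(x,y)=\lambda([x,y])$ on $E$. The scale determines $\lambda|_E$ and the mass of each gap, and nothing below depends on how mass is spread inside a gap. The metric $r$ need not induce the topology of $E$. Topological terms refer to $d$ unless stated otherwise.

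Let $H_r$ be the space of functions on $E$ of the form
$$f(x)=f(o)+\int_{[o,x]}f'\,d\lambda,\qquad f'\in L^2(\lambda),\quad f'\text{ constant on each gap}.$$
The same formula extends $f$ to $T$. Set
$$Q_r(f,g)=\int_Tf'g'\,d\lambda=\int_Ef'g'\,d\lambda+\sum_{\text{gaps }(a,b)}\frac{(f(b)-f(a))(g(b)-g(a))}{r(a,b)},$$
and $Q_r(f)=Q_r(f,f)$. We use three elementary facts.

**(H1)** We have $|f(x)-f(y)|^2\le r(x,y)Q_r(f)$. Since $E_0$ is $r$-dense, Lindelöf's theorem shows that every family in $H_r$ has a countable subfamily with the same common zeros.

**(H2)** If $\tilde f$ is absolutely continuous on the arcs of $T$ with $\tilde f'\in L^2(\lambda)$, then $\tilde f|_E\in H_r$ and $Q_r(\tilde f|_E)\le\int\tilde f'^2\,d\lambda$. To see this, average $\tilde f'$ over each gap. Hence $H_r$ is a lattice, normal contractions reduce $Q_r$, and the bounded elements of $H_r$ form an algebra.

**(H3)** The set $\mathcal A=\{f\circ\pi_n:f\in H_r,\ n\ge1\}$ is an algebra of continuous functions on $\overline E$ whose restrictions lie in $H_r$. It contains the constants and separates points, so it is dense in $C(\overline E)$. Each $f\in H_r$ is the pointwise limit of $f\circ\pi_n$ and is therefore Borel.

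### Admissible triples

Given a scale $r$ and Borel measures $m,k$ on $E$, put
$$\mathcal C=\{f\in H_r\cap L^2(m+k): f\text{ vanishes outside a compact subset of }E\}.$$
The triple $(r,m,k)$ is *admissible* if:

- **(A1)** for each $x\in E$, some $f\in\mathcal C$ has $f(x)\ne0$;
- **(A2)** every $f\in\mathcal C$ that vanishes $m$-a.e. vanishes identically.

Define
$$\mathcal E(f,g)=Q_r(f,g)+\int fg\,dk,\qquad \mathcal E_1(f,g)=\mathcal E(f,g)+\int fg\,dm,$$
and let $\mathcal F$ be the $\mathcal E_1$-closure of $\mathcal C$ in $H_r\cap L^2(m+k)$. By Lemma 5, $(\mathcal E,\mathcal F)$ is a Dirichlet form on $L^2(m)$, and $(\mathcal F,\mathcal E_1)$ has a reproducing kernel $u$.

A process has *characteristics* $(r,m,k)$ if this triple is admissible and
$$U(x,dy)=u(x,y)\,m(dy)\qquad\text{for every }x\in E.$$
The resolvent $G_\alpha$ of the form satisfies $G_1v(x)=\mathcal E_1(G_1v,u(\cdot,x))=\int u(x,y)v(y)\,m(dy)$. A resolvent is determined by any one of its members. So a process with these characteristics is $m$-symmetric, its Dirichlet form is $(\mathcal E,\mathcal F)$, and its law from every starting point is determined by the triple.

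### Results

**Theorem 1.** *Let $E$ be a tree space.*

1. *For an irreducible process $X$ on $E$, the following are equivalent:*
   - *(a) $X$ is skip-free;*
   - *(b) $X$ is standard, and almost surely $E\cap(X_{t-},X_t)=\emptyset$ for all $0<t<\zeta$;*
   - *(c) $X$ has characteristics $(r,m,k)$ for some admissible triple.*
2. *Every admissible triple is the triple of characteristics of an irreducible skip-free process.*
3. *The triples giving the same process as $(r,m,k)$ are exactly $(r/c,cm,ck)$, $c>0$.*
4. *For such a process and every Borel set $A\subset E$,*
$$\mathbf E_x[e^{-\zeta};X_{\zeta-}\in A]=\int_Au(x,y)\,k(dy).$$
*Thus $k=0$ exactly when there is no killing inside $E$. If $E$ is locally compact, $X$ is a Hunt process on the one-point compactification of $E$.*

The triple is given explicitly in (4) and (7) below.

Call a quasi-regular Dirichlet form on $E$ *local-like* if $\mathcal E(f,g)=0$ whenever, for some side $V$ of some point of $E$, $f=0$ q.e. off $V$ and $g=0$ q.e. on $\overline V$. For regular forms it suffices to test continuous functions compactly supported in $E\cap V$ and in $E\setminus\overline V$ [FOT, Theorem 4.4.3]. Hence Li's strongly local-like forms are local-like.

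**Theorem 2.** *Let $m$ be a $\sigma$-finite measure of full support on a tree space $E$. A Dirichlet form on $L^2(m)$ is the form of an admissible triple $(r,m,k)$ if and only if it is quasi-regular, irreducible and local-like, and no leaf belonging to $E$ is polar.*

**Corollary 3 (the line).** *Let $E\subset[-\infty,\infty]$ be nearly closed, with at least two points. The Hunt processes on $E$ satisfying (SF) and (SR) correspond bijectively, up to equality in law, to triples $(s,m,k)$ modulo $(s,m,k)\sim(s/c+b,cm,ck)$, where $c>0$ and $b\in\mathbb R$. Here $s:E\to\mathbb R$ is continuous and strictly increasing, $m$ is a Radon measure of full support, and $k$ is any Radon measure.*

*Let $(\mathcal E^0,\mathcal F^0)$ be the form of Li's process with scale $s$ and speed $m$. The process of $(s,m,k)$ has the form $\mathcal E^0(f,g)+\int fg\,dk$ on $\mathcal F^0\cap L^2(k)$. It is obtained by killing Li's process by the additive functional with Revuz measure $k$.*

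**Corollary 4 (separable real trees).** *Let $E$ be a Borel subset of a complete separable real tree. Suppose that $E$ has at least two points and contains the median of any three of its points. Then every irreducible skip-free process on $E$ is symmetric. It has characteristics with respect to a coarser topology, with the same Borel sets, in which $E$ is a tree space.*

## 3. The form of an admissible triple

We recall some terminology from [CF, MR]. A *nest* is an increasing sequence of closed sets $K_n$ such that the elements of $\mathcal F$ vanishing a.e. off some $K_n$ are dense. A set is *polar* if it misses every member of some nest, and "q.e." means off a polar set. A function is *quasi-continuous* if it is continuous on every member of some nest.

A form is *quasi-regular* if it has a nest of compact sets, a dense set of elements with quasi-continuous versions, and countably many quasi-continuous elements that separate points off a polar set.

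In this section $(r,m,k)$ is admissible.

**Lemma 5.** *The measures $m$ and $k$ are $\sigma$-finite, and (A2) holds for all $f\in H_r$. The pair $(\mathcal E,\mathcal F)$ is a Dirichlet form on $L^2(m)$. The Hilbert space $(\mathcal F,\mathcal E_1)$ is separable and has a jointly Borel, strictly positive reproducing kernel $u$.*

*Proof.* By (A1), (H1) and (H2), there are $\varphi_j\in\mathcal C$ with $0\le\varphi_j\le1$ and no common zero. This gives $\sigma$-finiteness. If $f\in H_r$ vanishes $m$-a.e., then (A2) applied to each $\min(|f|,\varphi_j)$ gives $f\equiv0$.

In particular $m\neq0$. Choose a set $A$ with $0<m(A)<\infty$ on which $r(o,\cdot)\le R<\infty$. By (H1),
$$f(o)^2\le 2RQ_r(f)+2m(A)^{-1}\int f^2\,dm .$$
Hence all point evaluations are $\mathcal E_1$-continuous. For an $\mathcal E_1$-Cauchy sequence, both $f_n(o)$ and $f_n'\in L^2(\lambda)$ converge, so $H_r\cap L^2(m+k)$ is complete by Fatou's lemma.

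Thus $\mathcal F$ has a reproducing kernel $u$ and embeds injectively in $L^2(m)$. The functions $u(\cdot,y)$, $y\in E_0$, span a dense subspace. Expansion in an orthonormal basis shows that $u$ is jointly Borel.

If $v\in L^2(m)$ is orthogonal to all $\varphi_jg$ with $g\in\mathcal A$, then each finite signed measure $v\varphi_jm$ vanishes by (H3), so $v=0$. Hence $\mathcal C$ is dense in $L^2(m)$. By (H2) the form is Markovian on $\mathcal C$, so its closure is a Dirichlet form.

It remains to prove positivity. Let $f=u(\cdot,y)$. Then $f(y)>0$ by (A1), and $f\ge0$ because $\mathcal E_1(f^-,f^-)\le-\mathcal E_1(f,f^-)=-f^-(y)=0$.

Suppose $f(x)=0$. By compactness, there is $\varphi\in\mathcal C$ with $0\le\varphi\le1$ and $\varphi=1$ on $E\cap[x,y]$. Put $w_n=(\varphi-nf)^+$. For large $n$ we have $\mathcal E_1(f,w_n)=w_n(y)=0$, so
$$\mathcal E_1(w_n,w_n)\le\mathcal E_1(\varphi-nf,w_n)=\mathcal E_1(\varphi,w_n).$$
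Thus $(w_n)$ is bounded in $\mathcal F$, and its pointwise limit $w=\varphi1_{\{f=0\}}$ lies in $\mathcal F$.

On $E\cap[x,y]$ the function $w$ is continuous and takes exactly the values $0$ and $1$. So some gap $(a,b)$ has $w(a)=1$ and $f(b)>0$. Since $fw=0$ on $E$, we have $f'w'=0$ $\lambda$-a.e. on $E$. Therefore
$$0=w(y)=\mathcal E_1(f,w)=-\sum_{\text{gaps }(a,b)}\frac{f(a)w(b)+f(b)w(a)}{r(a,b)}<0,$$
a contradiction. ∎

**Lemma 6.** *The measure $m$ has full support, only the empty set is polar, and every $f\in\mathcal F$ is quasi-continuous. The form is quasi-regular, irreducible and local-like.*

*Proof.* Suppose $f\in H_r$ vanishes a.e. on an open set $O\subset E$, and let $x\in O$. By (H2) and (H3), there is $g\ge0$ in $H_r$ with $g(x)>0$ and $g=0$ off $O$. Lemma 5, applied to $\min(|f|,g)$, gives $f(x)=0$. Taking $f=1$ shows that $m$ has full support. If $x$ missed every member of a nest, a dense subset of $\mathcal F$ would vanish at $x$, contrary to (A1). So no point is polar.

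Let $f\in\mathcal F$. Choose increasing $n_j$ with $\|f'1_{T\setminus T_{n_j}}\|_{L^2(\lambda)}\le2^{-j}$. Define $G\in H_r$ by
$$G(o)=0,\qquad G'=|f'|\sum_j1_{T\setminus T_{n_j}}.$$
Then $|f-f\circ\pi_{n_j}|\le G/j$. Also $G=\sup_nG\circ\pi_n$ is lower semicontinuous. So $K_M=\{G\le M\}$ is closed, and on $K_M$ the function $f$ is a uniform limit of continuous functions.

To see that $(K_M)$ is a nest, take a bounded $\varphi\in\mathcal C$ and put $\chi_M=\min(1,G/M)$. The function $\varphi-\varphi\chi_M\in\mathcal C$ vanishes off $K_M$. By (H2) and dominated convergence,
$$Q_r(\varphi\chi_M)\le2\int\chi_M^2\varphi'^2\,d\lambda+2\|\varphi\|_\infty^2M^{-2}Q_r(G)\to0,$$
and $\varphi\chi_M\to0$ in $L^2(m+k)$. The bounded elements of $\mathcal C$ are dense, by truncation. Hence $f$ is quasi-continuous.

Finite unions of the supports of a dense sequence in $\mathcal C$ give a nest of compact sets. Countably many functions $\varphi_jg$ with $g\in\mathcal A$ separate points. So the form is quasi-regular. It is irreducible because $u>0$.

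Finally, if $f=0$ off a side $V$ and $g=0$ on $\overline V$, then $fg=0$ and $f'g'=0$ $\lambda$-a.e. So the form is local-like. ∎

## 4. Paths

Consider the following exit property.

**(∗)** If $V$ is a side of $y\in E$, $B=E\setminus V$ and $x\in E\cap V$, then $X_{\tau_B^+}=y$ $\mathbf P_x$-a.s. on $\{\tau_B^+<\infty\}$.

**Lemma 7.** *Condition (b) of Theorem 1 implies (∗), and (∗) implies that $X$ is skip-free.*

*Proof.* Assume (b), write $\tau=\tau_B^+$, and work on $\{\tau<\infty\}$. Then $X_\tau\in B$ and $X_{\tau-}\in V\cup\{y\}$. If $X_{\tau-}\in V$, the jump condition forces $X_\tau=y$. If $X_{\tau-}=y$, the entrance times of the balls of radius $1/n$ about $y$ increase to some $\rho\le\tau$. Quasi-left-continuity gives $X_\rho=y$, so $\rho=\tau$.

Now assume (∗). Apply it after all rational times, to all sides of points of $E_0$. By right-continuity, almost surely, for all $s<t<\zeta$, every point of $E_0\cap(X_s,X_t)$ is visited during $[s,t]$.

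Any other $y\in E\cap(X_s,X_t)$ is a monotone limit of points $y_n\in E_0\cap(y,X_t)$. Inductively we find $t\ge t_1\ge t_2\ge\dots\ge s$ with $X_{t_n}=y_n$. By right-continuity, $X$ is at $y$ at time $\lim t_n$. ∎

For the rest of this section and in Section 5, $X$ is irreducible and skip-free. By right-continuity and the strong Markov property,
$$0<h(x,y)<1\quad(x\ne y),\qquad h(x,z)=h(x,y)h(y,z)\quad(y\in E\cap[x,z]).\tag{1}$$

**Lemma 8.**

1. *Almost surely, $X_{t-}$ exists in $\overline E$ for all finite $t\in(0,\zeta]$. For $t<\zeta$, we have $X_{t-}\in E$ and $E\cap(X_{t-},X_t)=\emptyset$.*
2. *Almost surely, for $s<t\le\zeta$ with $t$ finite and $z=X_{t-}$, the set $X([s,t))$ contains $E\cap[X_s,z)$. It also contains $z$, unless $z$ is a limit point of $E\cap[X_s,z)$.*
3. *If $y_n\to y$ in $E$ along an arc, then $h(y,y_n)\to1$ and $h(y_n,y)\to1$.*
4. *$\mathbf P_y(\tau_y^+=0)=1$ for every $y\in E$.*

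*Proof.* (1) Suppose $X_s$ has distinct limit points $p,q$ as $s\uparrow t$. If $[p,q]$ begins with a gap, put $a=p$. Otherwise take $a\in E_0\cap(p,q)$ close to $p$. Choose $b\neq a$ in the same way at $q$. Then $a,b\in[p',q']$ for all $p',q'\in E$ close enough to $p,q$. So the path makes infinitely many round trips between $a$ and $b$ in finite time.

For each pair $a\ne b$ in $E_0$ this has probability zero, because the time needed for $n$ round trips has Laplace transform at most $(h(a,b)h(b,a))^n$ at $1$. So left limits exist.

If $t<\zeta$ and $y\in E\cap(X_{t-},X_t)$, then $y$ is visited in $[s,t)$ for all $s$ close to $t$. This forces $X_{t-}=y$, which is impossible. Since $E$ accumulates along arcs at each point of $N$, it also follows that $X_{t-}\notin N$.

(2) A point of $E\cap[X_s,z)$ lies in $[X_s,p]$ for all $p\in E$ near $z$. The same holds for $z$ itself if $X_s=z$ or if $[X_s,z]$ ends with a gap. Now use the skip-free property.

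(3) We may assume $y_{n+1}\in(y_n,y)$. Under $\mathbf P_y$, the times $\tau_{y_n}$ decrease to a stopping time $\rho$, and $X_\rho=y$ on $\{\rho<\infty\}$. Hence $h(y,y_1)=\mathbf E_y[e^{-\rho}]\,h(y,y_1)$. So $\rho=0$ and $h(y,y_n)\to1$.

Under $\mathbf P_{y_j}$, the times $\tau_{y_n}$, $n\ge j$, increase to a time $\tau\le\tau_y$. On $\{\tau<\zeta\}$ we have $X_{\tau-}=y$. By part 1, $X_\tau$ is then outside the side of $y$ containing the $y_n$. So $\tau_y=\tau$ on $\{\tau<\zeta\}$. By equation (1),
$$\mathbf E_{y_j}e^{-\tau}=\frac{\lim_nh(y_1,y_n)}{h(y_1,y_j)}\to1\qquad(j\to\infty),$$
since the numerator is at least $h(y_1,y)>0$. Therefore $\rho_j=\tau_{y_j}+\tau\circ\theta_{\tau_{y_j}}$ tends to $0$ in $\mathbf P_y$-probability. As $\zeta>0$ almost surely,
$$h(y,y_j)h(y_j,y)\ge\mathbf E_y[e^{-\rho_j};\rho_j<\zeta]\to1 .$$

(4) If $y$ is a limit along an arc of points $y_n\in E\setminus\{y\}$, then $\mathbf E_ye^{-\tau_y^+}\ge h(y,y_n)h(y_n,y)\to1$. Otherwise every side $V$ of $y$ begins with a gap, so $E\cap V$ is at positive distance from $y$. A path avoiding $y$ during $(0,\varepsilon)$, with $\varepsilon<\zeta$, stays in a single side. This contradicts right-continuity at $0$. ∎

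**Lemma 9.** *The process $X$ is standard. If $E$ is locally compact, it is a Hunt process on the one-point compactification.*

*Proof.* Let bounded stopping times $\rho_n$ increase to a bounded time $\rho$. By Lemma 8(1), $Z=\lim X_{\rho_n}$ exists in $\overline E\cup\{\partial\}$, and $X_\rho=\partial$ if $Z\notin E$. Both assertions follow once we show that $X_\rho=Z$ on $\{Z\in E\}$.

Let $0\le v\in C_b(E)$ and $f=U_\alpha v$. By the resolvent equation, $f=Uw$ with $w$ bounded, so
$$|f(x)-f(y)|\le2\|w\|_\infty(1-h(x,y)).$$
Thus $f$ is continuous along arcs. The process $f(X_t)$ has left limits, because $e^{-\alpha t}f(X_t)$ is a bounded right-continuous supermartingale. By Lemma 8(2), its left limit at $t\le\zeta$ equals $f(X_{t-})$ whenever $X_{t-}\in E$. Hence $f(X_{\rho_n})\to f(Z)$ on $\{Z\in E\}$.

Let $\mathcal G_n$ be the $\sigma$-field at time $\rho_n$, and let $\mathcal G=\bigvee_n\mathcal G_n$. Pass to the limit in
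$$e^{-\alpha\rho_n}f(X_{\rho_n})=\mathbf E\Big[\int_{\rho_n}^\infty e^{-\alpha t}v(X_t)\,dt\ \Big|\ \mathcal G_n\Big].$$
This gives $f(Z)=\mathbf E[f(X_\rho)\mid\mathcal G]$ on $\{Z\in E\}$. Multiplying by $\alpha$ and letting $\alpha\to\infty$ gives the same identity for $v$. Using it for $v$ and $v^2$, we obtain $\mathbf E[(v(X_\rho)-v(Z))^2;Z\in E]=0$. A countable separating family of functions $v$, including $1$, finishes the proof. ∎

## 5. From a process to its characteristics

Put
$$\psi(x)=h(x,o),\qquad S(x)=\frac1{h(o,x)h(x,o)},\qquad u(x,y)=\psi(x)\psi(y)S(x\wedge y).\tag{2}$$
By (1) and Lemma 8(3), $\psi$ and $S$ are continuous along arcs, hence Borel. Moreover $S(o)=1$, and $S$ increases strictly along arcs from $o$. Equation (1) also gives
$$\frac{h(x,c)}{h(o,c)}=\psi(x)S(c)\quad(c\in E\cap[o,x]),\qquad u(x,y)=h(x,y)\,u(y,y).\tag{3}$$
We shall show that this $u$ is the reproducing kernel of an admissible triple.

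### 5.1 Speed, killing and scale

Define measures on $\overline E$ by $\kappa_x(A)=\mathbf E_x[e^{-\zeta};\zeta<\infty,\ X_{\zeta-}\in A]$.

**Lemma 10.** *For both families $\mu_x=U(x,\cdot)$ and $\mu_x=\kappa_x$,*
$$\mu_x(dz)=\psi(x)S(x\wedge z)\,\mu_o(dz).$$

*Proof.* The strong Markov property gives $\mu_x(A)\ge h(x,y)\mu_y(A)$ for $x,y\in E$. We claim that equality holds if $y\in[x,z]$ for all $z\in A$.

For $U$ this is the skip-free property. For $\kappa$ we need $\tau_y<\infty$ $\mathbf P_x$-a.s. on $\{\zeta<\infty,\ y\in[x,X_{\zeta-}]\}$. Lemma 8(2) gives this unless $y=X_{\zeta-}$ is a monotone limit of points $y_n\in E\cap[x,y)$. In that case $\lim\tau_{y_n}\le\zeta$. Also $\lim\tau_{y_n}=\tau_y$ a.s., because $\tau_{y_n}\le\tau_y$ and $h(x,y_n)\to h(x,y)$. This proves the claim.

Now let $a,b\in E\cap[o,x]$ with $a\in[o,b]$, and let $A\subset\{z:x\wedge z\in[a,b]\}$ be Borel. For $z\in A$ we have $a\in[o,z]$ and $b\in[x,z]$. By the claim and (3),
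$$\mu_x(A)\ge h(x,a)\mu_a(A)=\psi(x)S(a)\mu_o(A),$$
$$\mu_x(A)=h(x,b)\mu_b(A)\le\psi(x)S(b)\mu_o(A).$$
The compact set $E\cap[o,x]$ is covered by finitely many such arcs $[a,b]$, possibly degenerate, with $S(b)\le(1+\varepsilon)S(a)$. Letting $\varepsilon\to0$ proves the lemma. ∎

Define $\sigma$-finite measures on $E$ by
$$m(dy)=\frac{U(o,dy)}{\psi(y)},\qquad k(dy)=\frac{\kappa_o(dy)}{\psi(y)}.\tag{4}$$
Lemma 10 gives, on $E$,
$$U(x,dy)=u(x,y)\,m(dy),\qquad\kappa_x(dy)=u(x,y)\,k(dy).\tag{5}$$

Extend $S$ linearly over the gaps. Let $\sigma$ be the length measure with $\sigma([o,x])=S(x)-1$, built from the Stieltjes measures of $S$ on the trees $T_n$. **In this section, primes denote derivatives with respect to $\sigma$.**

Each $U(x,\cdot)+\kappa_x$ is a probability measure on $\overline E$. Put $\nu=U(o,\cdot)+\kappa_o$ and
$$\eta(x)=\int S(x\wedge z)\,\nu(dz),\qquad x\in T.$$
Taking total masses in Lemma 10 shows that $\eta=1/\psi$ on $E$. In particular $m+k=\eta\,\nu|_E$. By Fubini's theorem, $\eta$ is absolutely continuous on arcs, with
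$$\eta'(v)=\nu\{z:v\in[o,z]\}.\tag{6}$$
This derivative is constant on each gap. Since $1\le\eta\le S$, the measure $\lambda=\eta^{-2}\sigma$ is a length measure. Its scale is
$$r(x,y)=\int_{E\cap[x,y]}\psi^2\,d\sigma+\sum_{\text{gaps }(a,b)\subset[x,y]}\psi(a)\psi(b)\,|S(b)-S(a)|.\tag{7}$$
Let $\mathcal C$ and $\mathcal E_1$ be defined from this triple $(r,m,k)$.

### 5.2 Identification of the form

Let $H^\sigma$ be the energy space of the length measure $\sigma$. Put
$$\mathcal H=\{\psi g:g\in H^\sigma\},\qquad\|\psi g\|^2=g(o)^2+\int g'^2\,d\sigma .$$
The function $S(\cdot\wedge y)$ equals $1$ at $o$ and has derivative $1_{[o,y]}$. So $\mathcal H$ is a Hilbert space with reproducing kernel $u$.

**Lemma 11.** *The compactly supported elements of $\mathcal H$ are exactly the elements of $\mathcal C$, and for them $\|f\|^2=\mathcal E_1(f,f)$.*

*Proof.* Let $f$ have compact support in $E$, and assume that $f\in\mathcal H$ or $f\in\mathcal C$. Put $g=\eta f$. In the first case extend $g$ to be $\sigma$-affine on gaps. In the second extend $f$ to be $\lambda$-affine on gaps. Extend the other function by $g=\eta f$. Both are absolutely continuous on arcs, and
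$$\frac{df}{d\lambda}=g'\eta-g\eta'.$$
On a gap, $\eta$ is $\sigma$-affine. So this formula shows that $g\mapsto g/\eta$ maps the two-dimensional space of $\sigma$-affine functions into, and hence onto, the $\lambda$-affine functions. The two extensions therefore agree.

Put $p=g^2/\eta=\eta f^2$ and $w=g'-g\eta'/\eta$. Direct computation gives
$$\int\Big(\frac{df}{d\lambda}\Big)^2d\lambda=\int w^2\,d\sigma,\qquad g'^2-w^2=p'\eta'.$$
By assumption, at least one of $g'^2$ and $w^2$ is $\sigma$-integrable. So the positive or the negative part of $p'\eta'$ is integrable. By (6) and the Fubini–Tonelli theorem,
$$\int g'^2\,d\sigma-\int w^2\,d\sigma=\int_{\overline E}\nu(dz)\int_{[o,z)}p'\,d\sigma=\int_Ef^2\,d(m+k)-g(o)^2.\tag{8}$$
For the last equality, the inner integral is $p(z)-p(o)$ if $z\in E$. If $z\in N$ it is $-p(o)$, because $f$ vanishes on a final segment of $[o,z)$.

If $f\in\mathcal H$, the left side of (8) is less than $+\infty$ and the right side is greater than $-\infty$. So all terms are finite and $f\in\mathcal C$. If $f\in\mathcal C$, then (8) shows that $\int g'^2\,d\sigma<\infty$, so $f\in\mathcal H$. In both cases (8) is the required identity. ∎

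**Lemma 12.** *The compactly supported functions are dense in $\mathcal H$.*

*Proof.* It suffices to approximate $f=u(\cdot,y)$ for each $y\in E$. Work under $\mathbf P_y$, with an independent exponential time $\mathbf e$ of mean one. Let $L=\sup\{t\le\mathbf e:X_t=y\}$, and let $R$ be the closure in $\overline E$ of $\{y\}\cup X([0,L))$. Then $R\subset E$ almost surely. This follows from Lemma 8(1) and the fact that $X_{\zeta-}=y$ if $L=\zeta$.

The set $R$ is a random element of the compact metric space of nonempty compact subsets of $\overline E$. The sets contained in $E$ form a coanalytic, hence universally measurable, subset of that space. By inner regularity, there is a compact family of subsets of $E$, all containing $y$, to which $R$ belongs with probability at least $1-\varepsilon$. Its union $K$ is a compact subset of $E$, and $\mathbf P_y(R\not\subset K)\le\varepsilon$.

Let $Z\subset E\setminus K$ be finite, and put $q=\mathbf E_y[e^{-\tau_Z}u(\cdot,X_{\tau_Z})]$. By (3) and the strong Markov property, $q=f$ on $Z$. So $q$ is the orthogonal projection of $f$ onto the span of $\{u(\cdot,z):z\in Z\}$. Hence
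$$\|q\|^2=q(y)=u(y,y)\,\mathbf P_y(\tau_Z+\tau_y\circ\theta_{\tau_Z}\le\mathbf e)\le\varepsilon\,u(y,y),$$
because $R$ meets $Z$ on the event shown.

Let $P$ be the projection onto the closed span of $\{u(\cdot,z):z\in E\setminus K\}$. Taking the supremum over $Z$ gives $\|Pf\|^2\le\varepsilon\,u(y,y)$. The function $f-Pf$ vanishes off $K$. ∎

**Lemma 13.** *An element of $\mathcal H$ that vanishes $m$-a.e. vanishes identically.*

*Proof.* By Lemmas 11 and 12 and Fatou's lemma, the natural map $J:\mathcal H\to L^2(m)$ is a contraction. By the reproducing property and (5), $J^*v=Uv$ at every point.

Let $f=u(\cdot,y)$, which is bounded by (3), and let $\varphi=U_{1+\alpha}f$. Then $0\le\varphi\le Uf$, so $\varphi\in L^2(m)$. The resolvent equation gives $\varphi=U(f-\alpha\varphi)$. Hence $\varphi$ lies in the range of $J^*$, and
$$\alpha\varphi=\alpha J^*J(1+\alpha J^*J)^{-1}f.$$
So $\alpha\varphi\perp\ker J$ and $\|\alpha\varphi\|\le\|f\|$. By (3) and Lemma 8(4), as $\alpha\to\infty$,
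$$\alpha\varphi(x)=u(y,y)\int_0^\infty\alpha e^{-\alpha t}\,\mathbf E_x\big[e^{-(t+\tau_y\circ\theta_t)}\big]\,dt\to f(x).$$
Thus $\alpha\varphi\to f$ weakly in $\mathcal H$, and $f\perp\ker J$. This says that every element of $\ker J$ vanishes at $y$. ∎

Lemmas 11 and 12, together with $u(x,x)>0$, give (A1). Lemma 13 gives (A2). So $(r,m,k)$ is admissible.

The space $\mathcal C$ is dense in both $\mathcal F$ and $\mathcal H$, the two norms agree on it, and norm convergence implies pointwise convergence in both. Hence $\mathcal F=\mathcal H$, with reproducing kernel (2). By (5), **$X$ has characteristics $(r,m,k)$.**

## 6. Proofs of Theorems 1 and 2

We use the following standard facts about a quasi-regular Dirichlet form. See [CF, Theorem 1.5.2, §3.1, Theorems 3.2.2 and 3.5.6], and [MR, Chapter VI] for the transfer from regular forms.

- **(D1)** Off a polar set there is an $m$-symmetric Borel standard process such that $Uv$ is a quasi-continuous version of $G_1v$ for each $v\in L^2(m)$.
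- **(D2)** Quasi-continuous functions that agree a.e. agree q.e. From q.e. starting point, a given polar set is almost surely never hit.
- **(D3)** If $B$ is closed and $f\in\mathcal F$ is quasi-continuous, then $H_Bf(x)=\mathbf E_x[e^{-\tau_B^+}f(X_{\tau_B^+})]$ is a quasi-continuous version of the $\mathcal E_1$-projection of $f$ onto $\{g\in\mathcal F:g=0\text{ q.e. on }B\}^\perp$.
- **(D4)** If the form is irreducible, every non-polar Borel set is hit with positive probability from q.e. point.

### From forms to skip-free processes

Consider a quasi-regular, irreducible, local-like form for which no leaf in $E$ is polar. We show that the process of (D1) is defined on all of $E$, and that it is irreducible and satisfies (∗).

Let $V$ be a side of $y\in E$. Put $B=E\setminus V$ and $B'=E\cap\overline V$. Take a bounded, strictly positive $v\in L^2(m)$, and set
$$g(x)=Uv(x)-H_{B'}Uv(x)=\mathbf E_x\int_0^{\tau_{B'}^+}e^{-t}v(X_t)\,dt.$$
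On the state space of the process, $g\ge0$, and $g>0$ off $B'$. By (D3), $g\in\mathcal F$ and $g=0$ q.e. on $B'$.

The local-like property makes $g$ orthogonal to every element of $\mathcal F$ that vanishes q.e. on $B$. So $H_Bg=g=0$ q.e. on $E\cap V$. Since $B\cap B'=\{y\}$, property (∗) holds for q.e. $x\in E\cap V$.

Suppose $y$ is polar. Then $y$ is not a leaf. By (D2) and what we have just proved, the process started from q.e. point of $E\cap V$ never enters $B$. So $E\cap V$ is invariant. Both this set and its complement have positive measure, because every side meets $E$ and $m$ has full support. This contradicts irreducibility.

Hence no point is polar. The process is therefore defined on all of $E$ and satisfies (∗). It is irreducible by (D4) and skip-free by Lemma 7.

### Proof of Theorem 1

*Part 2.* By Lemma 6, the preceding argument applies to the form of any admissible triple. The functions $Uv$ and $G_1v\in\mathcal F$ are quasi-continuous and agree a.e., so they agree everywhere. The process therefore has the given characteristics.

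*Part 1.* Lemmas 8 and 9 give (a)⇒(b), Lemma 7 gives (b)⇒(a), and Section 5 gives (a)⇒(c). Under (c), $X$ has the same transition function as the process constructed in part 2, and hence the same hitting distributions. So it satisfies (∗), and (a) follows.

*Part 3.* Passing to $(r/c,cm,ck)$ multiplies $\mathcal E_1$ by $c$ and $u$ by $1/c$. This leaves $U$ unchanged.

For the converse, let $X$ have characteristics $(r,m,k)$, and let $\tilde m$ be any nonzero $\sigma$-finite symmetrizing measure. The measure $u(x,y)\tilde m(dx)m(dy)$ is symmetric, and $u$ is symmetric and strictly positive. So $\tilde m\otimes m=m\otimes\tilde m$, which gives
$$\tilde m=cm\quad\text{for some }c>0.\tag{9}$$

Given two triples for $X$, we may thus rescale so that their speed measures agree. Then $U(L^2(m))$ is a dense subspace of both spaces $\mathcal F$, with the same norm. So the two function spaces and the two forms coincide. It remains to recover $r$ and $k$ from $(\mathcal E,\mathcal F)$.

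Fix $x\ne y$ in $E$. Choose a compactly supported $\varphi\in\mathcal F$ with $0\le\varphi\le1$ and $\varphi=1$ on $E\cap[x,y]$. Let $\pi$ be the projection onto $[x,y]$. Consider the functions $g:E\to[0,1]$ such that
$$g=g\circ\pi,\qquad g(x)=0,\qquad g(y)=1,\qquad\varphi g\in\mathcal F.$$
Since $g=(\varphi g)\circ\pi$, the last condition is equivalent to $g\in H_r$. For these $g$, direct computation gives
$$\mathcal E(\varphi g,\varphi g)-\mathcal E(\varphi,\varphi g^2)=\int_E\varphi^2g'^2\,d\lambda+\sum_{\text{gaps }(a,b)}\varphi(a)\varphi(b)\frac{(g(b)-g(a))^2}{r(a,b)}=Q_r(g).$$
The minimum over these $g$ is $1/r(x,y)$. So $r$ is determined by the form.

Consequently $\int f^2g\,dk=\mathcal E(f,fg)-Q_r(f,fg)$ is determined for all bounded $f\in\mathcal C$ and all $g\in\mathcal A$. By (H3), (H1) and (A1), so is $k$.

*Part 4.* This follows from (5), part 3 and Lemma 9. ∎

### Proof of Theorem 2

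Necessity is Lemma 6. For sufficiency, we showed above that the form is associated with an irreducible skip-free process on $E$. By Theorem 1 this process has characteristics, and by (9) we may take its speed measure to be $m$. The given form and the form of this triple have the same resolvent on $L^2(m)$, so they are equal. ∎

## 7. The corollaries, and sharpness

**Proof of Corollary 3.** On a nearly closed set, the scales are the metrics $r(x,y)=2|s(x)-s(y)|$ with $s$ continuous and strictly increasing. All elements of $H_r$ are continuous. For each point there is a nonnegative element of $H_r$ that is positive there and has arbitrarily small compact support. So (A1) says exactly that $m$ and $k$ are Radon, and (A2) then says exactly that $m$ has full support. Theorem 1 gives the bijection.

By [Li, Theorem 5.3], $\mathcal E^0=Q_r$ and $\mathcal F^0\cap C_c(E)=\mathcal C$. No point is polar, so the Radon measure $k$ is smooth. By [FOT, Theorems 6.1.1 and 6.1.2], the process killed by the additive functional of $k$ has the form $\mathcal E^0(f,g)+\int fg\,dk$ on $\mathcal F^0\cap L^2(k)$, with core $\mathcal F^0\cap C_c(E)$. This is the form of $(r,m,k)$. As no point is polar, the two processes agree from every starting point. ∎

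**Proof of Corollary 4.** We first check (E2). Let $x,z\in E$, and let $y\in(x,z)$ be a monotone limit of points $y_n\in E\cap(y,z]$. Under $\mathbf P_x$, the times $\tau_{y_n}$ decrease and are finite with positive probability. By right-continuity, $X$ is at $y$ at their limit. Hence $y\in E$. Limits from the other direction are handled by exchanging $x$ and $z$.

Let $T$ be the convex hull of $E$, and let $T_n$ be spanned by the first $n$ points of a dense sequence in $E$. The interior of every arc of $T$ lies in $\bigcup_nT_n$. Multiply length on the arc $T_{n+1}\setminus T_n$ by a constant in $(0,1]$, chosen so that its new length is at most $2^{-n}$. This defines a tree metric on $T$ with the same arcs, and the completion $D$ is a compact real tree.

The inclusion $E\to D$ is continuous and injective. By the Lusin–Souslin theorem, it is a Borel isomorphism onto a Borel set. Every side in $D$ meets $E$, so every branch point of $D$ is a median of three points of $E$. Hence $E$ is a tree space in $D$. The process remains a Borel right process in this coarser topology, and Theorem 1 applies. ∎

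**Example 14 (admissibility cannot be replaced by Radon conditions).** Let $D$ be a star whose legs have $d$-lengths $1/i$, $i\ge1$. Let $E$ consist of the centre $0$ and the tips $i$, so that $E$ is compact. Write $c_i=1/r(0,i)$, and let $m_i,k_i$, $i\ge0$, be finite point masses. The minimum over $t$ of $c_i(1-t)^2+(m_i+k_i)t^2$ lies between one half of $\min(c_i,m_i+k_i)$ and this quantity itself. It follows that the triple is admissible exactly when
$$m_i>0\ \ (i\ge1),\qquad\sum_{i\ge1}\min(c_i,m_i+k_i)<\infty,\qquad\Big(m_0>0\ \text{ or }\ \sum_ic_i=\infty\Big).$$

Take $k=0$. With $c_i=2^{-i}$ and $m_i=1$, we obtain a skip-free Hunt process whose speed measure is infinite on every neighbourhood of $0$. With $c_i=1$ and $m_i=2^{-i}$, we obtain a version of Kolmogorov's chain with an instantaneous state. There $(E,r)$ is infinite, bounded and discrete. So $r$ does not induce the topology of $E$, and the process lies outside the Heine–Borel setting of [ALW].

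**Example 15 (branch points are needed).** Let $E$ consist of the three tips of a tripod. Every Markov chain on $E$ is skip-free. The chain that rotates cyclically at rate one is irreducible but has no symmetrizing measure. So (E1) cannot be dropped.

## References

- **[AEW]** S. Athreya, M. Eckhoff, A. Winter, Brownian motion on ℝ-trees, *Trans. Amer. Math. Soc.* 365 (2013), 3115–3150.
- **[ALW]** S. Athreya, W. Löhr, A. Winter, Invariance principle for variable speed random walks on trees, *Ann. Probab.* 45 (2017), 625–667.
- **[An]** A. Anagnostakis, General diffusions on the star graph as time-changed Walsh Brownian motion, arXiv:2502.19299.
- **[CF]** Z.-Q. Chen, M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton University Press, 2012.
- **[Ev]** S. N. Evans, Snakes and spiders: Brownian motion on ℝ-trees, *Probab. Theory Related Fields* 117 (2000), 361–386.
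- **[FOT]** M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- **[IM]** K. Itô, H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1974.
- **[Ki]** J. Kigami, Harmonic calculus on limits of networks and its application to dendrites, *J. Funct. Anal.* 128 (1995), 48–86.
- **[KPS]** V. Kostrykin, J. Potthoff, R. Schrader, Construction of the paths of Brownian motions on star graphs, arXiv:1102.4533.
- **[Li]** L. Li, On generalization of quasidiffusions, arXiv:2303.07571.
- **[LR]** T. Lyons, M. Röckner, A note on tightness of capacities associated with Dirichlet forms, *Bull. London Math. Soc.* 24 (1992), 181–184.
- **[MR]** Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.
- **[St]** C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, *Illinois J. Math.* 7 (1963), 638–660.
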